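\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\avg}{avg}
\numberwithin{equation}{section}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lem}[theo]{\sc Lemma}
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{cor}[theo]{\sc Corollary}
\newtheorem{maintheo}{\sc Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\sc Remark}

\title[Complex nodal sets from one dense geodesic]
{Log-scale equidistribution of complex nodal sets from one dense geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

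\begin{document}

\begin{abstract}
Let $M$ be a compact, negatively curved, real analytic manifold of dimension
$n$. We give a short proof that, along a subsequence of density one, the
complex zeros of Laplace eigenfunctions equidistribute on all balls of radius
$(\log\lambda)^{-\alpha}$ in a Grauert tube. This is the main theorem of Chang
and Zelditch with a necessary correction: the flat limit current in their
statement is right for real centers and wrong for all others. We allow
$\alpha<\frac1{2(2n-1)}$ instead of $\alpha<\frac1{2(3n-1)}$, and the result is
uniform up to the real domain. Quantum ergodicity is replaced by the mean value
inequality on a single complexified geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a closed, connected, real analytic Riemannian manifold
of negative sectional curvature, with $n\ge2$. We fix an orthonormal basis
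$\{\phi_j\}$ of $L^2(M)$ satisfying
\[
(\Delta+\lambda_j^2)\phi_j=0,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\dotsb.
\]
The $\phi_j$ have holomorphic extensions $\phi_j^\C$ to a common Grauert tube
$M_R=\{\sqrt\rho<R\}$. Here $R$ is any radius for which the classical facts
recalled in Section~\ref{SEC:BACK} hold. We fix $0<\tau_0<R$, so that small
balls centered anywhere in $\overline{M}_{\tau_0}$ make sense. Balls
$B(\zeta,\epsilon)$ and volumes refer to the K\"ahler form
$\omega=i\ddbar\rho$.

Let $[\Z_j]$ be the current of integration over the zero set of $\phi_j^\C$,
counted with multiplicity. We compare the positive measures
\begin{equation}\label{EQN:NU}
\nu_j:=\frac1{\lambda_j}[\Z_j]\wedge\omega^{n-1}
\qquad\text{and}\qquad
\nu:=\frac i\pi\ddbar\sqrt\rho\wedge\omega^{n-1}.
\end{equation}
By Lemma~\ref{LEM:NU} below, the $\nu$-measure of a small ball
$B(\zeta,\epsilon)$ is comparable to
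\[
V(\zeta,\epsilon):=\frac{\epsilon^{2n}}{\epsilon+\sqrt\rho(\zeta)}.
\]

Zelditch \cite{Z07} proved that $\nu_j\rightharpoonup\nu$ along a density one
subsequence when the geodesic flow is ergodic. Chang and Zelditch \cite{CZ}
took up the same question on logarithmically shrinking balls, building on the
small-scale quantum ergodicity of Han \cite{Han} and Hezari--Rivi\`ere
\cite{HR}. Our purpose is to give a simple proof of their main theorem, in the
following form.

\begin{maintheo}\label{THM:ZEROS}
Let
\[
0\le\alpha<\frac1{2(2n-1)},\qquad \epsilon_j=(\log\lambda_j)^{-\alpha}.
\]
There is a set $S$ of indices of density one with the following property. For
every $f\in C(\overline M_{\tau_0})$, writing
$A_j=B(\zeta_0,\epsilon_j)\cap M_{\tau_0}$, we have
\begin{equation}\label{EQN:MAIN}
\left|\frac1{\lambda_j}\int_{\Z_j\cap A_j}f\,\omega^{n-1}
-\int_{A_j}f\,\frac i\pi\ddbar\sqrt\rho\wedge\omega^{n-1}\right|
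=o\big(V(\zeta_0,\epsilon_j)\big)
\end{equation}
as $j\to\infty$ in $S$, uniformly for $\zeta_0\in\overline M_{\tau_0}$.
\end{maintheo}

The remainder is $o(\epsilon_j^{2n-1})$ for all centers, and it is
$o(\epsilon_j^{2n})$ on each annulus $0<\tau\le\sqrt\rho(\zeta_0)\le\tau_0$.
Theorem~1 of \cite{CZ} asserts a remainder $o(\epsilon_j^{2n-1})$ on such
annuli for $\alpha<\frac1{2(3n-1)}$, with a flat model in place of
$\ddbar\sqrt\rho$. That substitution is not valid, as we show in
Section~\ref{SEC:REAL}.

Theorem~\ref{THM:ZEROS} follows from an $L^1$ estimate for the
plurisubharmonic potentials
\[
u_j:=\frac1{\lambda_j}\log|\phi_j^\C|.
\]

\begin{maintheo}\label{THM:POT}
Let $0<\beta<\frac1{2(2n-1)}$ and $r_j=(\log\lambda_j)^{-\beta}$. There are a
set $S$ of indices of density one and a constant $C$ such that
\[
\int_{B(\zeta,r_j)}|u_j-\sqrt\rho|\,\omega^n\le C r_j^2\,\nu\big(B(\zeta,r_j)\big)
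\qquad\text{for all } j\in S,\ \zeta\in\overline M_{\tau_0}.
\]
\end{maintheo}

\begin{rem}
Theorem~\ref{THM:POT} takes over the role played in \cite{CZ} by a two-sided
bound for the $L^2$ mass of $\phi_j^\C$ on small balls
\cite[Theorem~2]{CZ}. That bound is neither used nor reproved here.
\end{rem}

\subsection{Outline of proof}
On every analytic manifold $u_j\le\sqrt\rho+O(\lambda_j^{-1}\log\lambda_j)$, so
the problem is to bound $u_j$ from below. There are three steps.
\begin{enumerate}
\item By mixing, most geodesic segments of length $c\log\lambda$ are
$(\log\lambda)^{-\beta}$-dense in the unit tangent bundle.
\item By a counting argument, most eigenfunctions nearly attain the upper bound
at \emph{one} point of the complexification of \emph{one} such geodesic.
\item On a complexified geodesic $\sqrt\rho$ is harmonic, so the defect in the
upper bound is a nonnegative superharmonic function on a strip. If it is small
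at one point, it is small on average for a time $c\log\lambda$. By then the
strip has passed close to every point of the tube.
\end{enumerate}

We quote two substantial results: Boutet de Monvel's norm estimate, which holds
on every analytic manifold, and Liverani's mixing theorem, which concerns only
the geodesic flow. Both also underlie \cite{CZ}, the second through \cite{Han}.
The rest uses only Weyl's law, the Poincar\'e--Lelong formula, and mean value
and Chebyshev inequalities. We do not need Egorov's theorem, small-scale symbol
classes, conjugation of Toeplitz operators, quantum variance estimates, or
compactness of plurisubharmonic functions.

Several of the ideas have precedents. Passing from potentials to zeros is the
method of Nonnenmacher--Voros \cite{NV} and Shiffman--Zelditch \cite{SZ}. The
closest antecedent of step (3) is \cite{Z14}, where Zelditch studies $u_j$ as a
subharmonic function on a complexified geodesic and propagates growth along it
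with Toeplitz Fourier integral operators. Toth and Zelditch \cite{TZ} obtain
lower bounds for most eigenfunctions from a flow-out of full measure, much as
in step (2). The pointwise bounds of Section~\ref{SEC:POINT} are weak forms of
the complex local Weyl law of \cite{Z12}. Step (1) is a standard second moment
argument. What appears to be new is the use of the mean value inequality on one
long strip as a substitute for small-scale quantum ergodicity.

\subsection{Centers on and off the real domain}\label{SEC:REAL}
Take holomorphic coordinates $z=x+iy$ centered at $\zeta_0$, and put
\[
\omega_0=i\ddbar|y|^2,\qquad \nu_0=\frac i\pi\ddbar|y|\wedge\omega_0^{n-1}.
\]
The formula stated in \cite[Theorem~1]{CZ}, for $\zeta_0\notin M$,
is\footnote{We refer to the arXiv text. There the K\"ahler form is $-\omega$,
which multiplies both terms by $(-1)^{n-1}$.}
\begin{equation}\label{EQN:FLAT}
\frac1{\epsilon_j^{2n-1}}\int_{B(\zeta_0,\epsilon_j)}f\,d\nu_j
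-\frac1{\epsilon_j^{2n-1}}\int_{B(\zeta_0,\epsilon_j)}f\,d\nu_0=o(1).
\end{equation}

\begin{cor}\label{COR:FLAT}
Let $0<\alpha<\frac1{2(2n-1)}$ and $\zeta_0\in M_{\tau_0}$.
\begin{itemize}
\item[(i)] With $\nu$ in place of $\nu_0$, formula \eqref{EQN:FLAT} holds along
$S$ for every $\zeta_0$.
\item[(ii)] If $\zeta_0\in M$ and $z$ are complexified Riemannian normal
coordinates, then \eqref{EQN:FLAT} holds along $S$ as written.
\item[(iii)] If $\zeta_0\notin M$ and $f=1$, then \eqref{EQN:FLAT} fails along
every subsequence of density one, in any holomorphic coordinates.
\end{itemize}
\end{cor}

So the correction cannot be avoided. The flat model enters \cite[\S8.2]{CZ}
through the expansion $\sqrt\rho=|y|+O(|y|^2)$. Evaluated at $z=0$, this
expansion forces $\zeta_0\in M$. At any other center $\sqrt\rho$ is smooth, and
$\nu(B(\zeta_0,\epsilon))$ has order $\epsilon^{2n}$, not $\epsilon^{2n-1}$.
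This is why \eqref{EQN:MAIN} is stated with the finer remainder.

\section{Background}\label{SEC:BACK}

Positive constants $c,C$ may change from line to line. They depend only on
$(M,g)$, the fixed tube radii and the fixed exponents. We write $G^t$ for the
geodesic flow on the unit tangent bundle $SM$, and $m$ for the invariant
Liouville probability measure. We fix a Riemannian metric on $SM$.

\subsection{Grauert tubes and complexified geodesics}
The following facts hold when $R$ is small enough \cite{GS1,GS2,LS}.
\begin{itemize}
\item The map $E(v)=\exp^\C(iv)$ is a diffeomorphism from
$\{v\in TM:|v|<R\}$ onto $M_R$, and $\rho(E(v))=|v|^2$. The function $\rho$ is
strictly plurisubharmonic, and $(\ddbar\sqrt\rho)^n=0$ off $M$.
\item For $v\in SM$, the complexified geodesic
\begin{equation}\label{EQN:LEAF}
\gamma_v(t+is):=E(sG^tv),\qquad |s|<R,
\end{equation}
is a holomorphic map of the strip into $M_R$. Note that
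$\sqrt\rho(\gamma_v(t+is))=|s|$.
\end{itemize}
It follows that, on each compact subtube, $\sqrt\rho$ is Lipschitz and
comparable to the distance from $M$, and
\[
|\nabla\rho|\le C\sqrt\rho,\qquad |\nabla^2\sqrt\rho|\le C/\sqrt\rho.
\]
In the polar coordinates $(s,v)\mapsto E(sv)$, the volume form $\omega^n$ is
comparable to $s^{n-1}\,ds\,dm(v)$. Local computations take place in a fixed
finite holomorphic atlas of a compact subtube, in whose charts the Euclidean
and K\"ahler metrics are comparable.

\begin{lem}\label{LEM:NU}
We have
\begin{equation}\label{EQN:DENSITY}
\nu=\frac{n-1}{2\pi n}\,\frac{\omega^n}{\sqrt\rho}.
\end{equation}
For $\zeta$ in a compact subtube, $\epsilon$ small, and any Borel set
$Y\subset B(\zeta,\epsilon)$,
\begin{equation}\label{EQN:NUBALL}
\nu(B(\zeta,\epsilon))\ge cV(\zeta,\epsilon),\qquad
\nu(Y)\le C\Big(\frac{\Vol Y}{\epsilon^{2n}}\Big)^{1/3}V(\zeta,\epsilon).
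\end{equation}
\end{lem}

\begin{proof}
Off $M$, the form
$2\sqrt\rho\,i\ddbar\sqrt\rho=\omega-\frac i{2\rho}\partial\rho\wedge\dbar\rho$
is degenerate and differs from $\omega$ by a form of rank one. Its eigenvalues
relative to $\omega$ are therefore $1,\dots,1,0$, which gives
\eqref{EQN:DENSITY} off $M$. There is no additional term on $M$, because
$\nabla\sqrt\rho$ is bounded and $\partial M_s$ has area $O(s^{n-1})\to0$ as
$s\to0$.

The first bound in \eqref{EQN:NUBALL} holds because
$\sqrt\rho\le\sqrt\rho(\zeta)+C\epsilon$ on the ball. The second follows from
H\"older's inequality and
\[
\int_{B(\zeta,\epsilon)}\rho^{-3/4}\,\omega^n
\le C\epsilon^{2n}\big(\epsilon+\sqrt\rho(\zeta)\big)^{-3/2}.
\]
This estimate is clear if $\sqrt\rho(\zeta)$ exceeds a large multiple of
$\epsilon$. Otherwise the integral is at most
$C\epsilon^n\int_0^{C\epsilon}s^{n-5/2}\,ds\le C\epsilon^{2n-3/2}$.
\end{proof}

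\subsection{Analytic continuation of eigenfunctions}
For $F$ holomorphic on $M_R$ and $|s|<R$, put
\[
N_F(s):=\int_{SM}|F(E(sv))|^2\,dm(v).
\]
The next theorem is announced in \cite{BdM} and proved in \cite{Leb}. It is
usually phrased in terms of Riesz bases, as in \cite[Theorem~1]{GP}.

\begin{theo}[Boutet de Monvel]\label{THM:BDM}
If $R$ is small enough, every $\phi_j$ extends holomorphically to $M_R$, and for
each $0<s<R$ there is $C_s>0$ such that all finite sums
$F=\sum c_j\phi_j^\C$ satisfy
\[
C_s^{-1}N_F(s)\le\sum_j|c_j|^2(1+\lambda_j)^{-\frac{n-1}2}e^{2s\lambda_j}
\le C_sN_F(s).
\]
\end{theo}

No uniformity of $C_s$ in $s$ is needed. We also use Weyl's law
$\#\{j:\lambda_j\le\Lambda\}\sim c\Lambda^n$, and the Poincar\'e--Lelong formula
$\lambda_j^{-1}[\Z_j]=\frac i\pi\ddbar u_j$ \cite[p.~388]{GH}.

\subsection{Decay of correlations}
Negative curvature is used only through the following result
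\cite[Theorem~2.4]{Liv}.

\begin{theo}[Liverani]\label{THM:LIV}
There are $C,\kappa>0$ such that every real $\chi\in C^1(SM)$ satisfies
\[
\left|\int\chi\cdot(\chi\circ G^t)\,dm-\Big(\int\chi\,dm\Big)^2\right|
\le Ce^{-\kappa|t|}\|\chi\|_{C^1}^2 .
\]
\end{theo}

\section{Pointwise bounds for complexified eigenfunctions}\label{SEC:POINT}

In this section we show that few eigenfunctions can be small everywhere on a
set of nearly full measure. Fix $a$ with $\tau_0<a<R$, and let $\hcal_\Lambda$
be the span of the $\phi_j^\C$ with $\lambda_j\le\Lambda$.

\begin{lem}\label{LEM:UPPER}
For $\Lambda\ge1$, $F\in\hcal_\Lambda$ and $\zeta\in\overline M_a$,
\[
|F(\zeta)|^2\le C\Lambda^nN_F\big(\sqrt\rho(\zeta)\big)
\le C'\Lambda^ne^{2\Lambda\sqrt\rho(\zeta)}\|F\|_{L^2(M)}^2 .
\]
\end{lem}

\begin{proof}
We may assume $F\ne0$. The map $z\mapsto\big(v\mapsto F(\gamma_v(z))\big)$ is
holomorphic with values in $L^2(SM)$. Since $m$ is invariant, its squared norm
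at $t+is$ is $N_F(s)$. By the three lines theorem, $\log N_F$ is convex. It is
even, so it is nondecreasing on $[0,R)$.

Fix $a<b<b'<R$. Theorem~\ref{THM:BDM} gives
$N_F(b')\le Ce^{2\Lambda(b'-b)}N_F(b)$. By convexity, the slope of $\log N_F$ on
$[0,b]$ is then at most $2\Lambda+C$. Thus
\begin{equation}\label{EQN:SLOPE}
N_F(s)\le N_F(s')\le Ce^{2\Lambda(s'-s)}N_F(s)\qquad(0\le s\le s'\le b).
\end{equation}
Taking $s=0$ proves the second inequality of the lemma.

For the first, set $\tau=\sqrt\rho(\zeta)$, $\delta=(b-a)/\Lambda$ and
$\theta=\delta(\tau+\delta)$. Center a chart at $\zeta$ and rotate it unitarily
so that $\partial\rho(\zeta)$ is a multiple of $dz_1$. Consider the polydisc
\[
P=\{|z_1|<c\delta,\quad |z_2|,\dots,|z_n|<c\sqrt\theta\}.
\]
Since $|\nabla\rho(\zeta)|\le C\tau$, Taylor's formula gives
$|\rho-\tau^2|\le\theta$ on $P$ when $c$ is small. In particular
$\sqrt\rho\le\tau+\delta\le b$ on $P$. The sub-mean value inequality on $P$,
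followed by polar coordinates and the monotonicity of $N_F$, yields
\begin{align*}
|F(\zeta)|^2
&\le\frac C{\delta^2\theta^{n-1}}
\int_{s\ge0,\ |s^2-\tau^2|\le\theta}N_F(s)\,s^{n-1}\,ds\\
&\le\frac{C\theta(\tau+\delta)^{n-2}}{\delta^2\theta^{n-1}}N_F(\tau+\delta)
=C\delta^{-n}N_F(\tau+\delta).
\end{align*}
Finally, $N_F(\tau+\delta)\le CN_F(\tau)$ by \eqref{EQN:SLOPE}.
\end{proof}

\begin{prop}\label{PROP:COUNT}
Let $\Lambda\ge1$ and let $\gcal\subset SM$ be a Borel set. Among the indices
$j$ with $\lambda_j\le\Lambda$, all but at most
$C\Lambda^n\,m(SM\setminus\gcal)$ admit a vector $v\in\gcal$ such that
\begin{equation}\label{EQN:START}
\big|\phi_j^\C(\gamma_v(ia/2))\big|
\ge c\,(1+\lambda_j)^{-\frac{n-1}4}e^{a\lambda_j/2}.
\end{equation}
The constants do not depend on $\gcal$.
\end{prop}

\begin{proof}
Put $e_j(v)=(1+\lambda_j)^{\frac{n-1}4}e^{-a\lambda_j/2}\phi_j^\C(\gamma_v(ia/2))$.
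By Theorem~\ref{THM:BDM} with $s=a/2$, there is $c_0>0$ with
$\int|e_j|^2\,dm\ge2c_0$ for all $j$. By the same theorem and
Lemma~\ref{LEM:UPPER},
\[
\Big|\sum_{\lambda_j\le\Lambda}c_je_j(v)\Big|^2
\le C\Lambda^n\int_{SM}\Big|\sum_{\lambda_j\le\Lambda}c_je_j\Big|^2dm
\le C\Lambda^n\sum_{\lambda_j\le\Lambda}|c_j|^2 .
\]
The choice $c_j=\overline{e_j(v)}$ gives
\begin{equation}\label{EQN:WEYL}
\sum_{\lambda_j\le\Lambda}|e_j(v)|^2\le C\Lambda^n\qquad(v\in SM).
\end{equation}
If $|e_j|^2\le c_0$ throughout $\gcal$, then
$\int_{SM\setminus\gcal}|e_j|^2\,dm\ge c_0$. Integrating \eqref{EQN:WEYL} over
$SM\setminus\gcal$ bounds the number of such $j$.
\end{proof}

\section{Dense geodesic segments}

Let $\gcal(r,T)$ be the closed set of those $v\in SM$ for which every point of
$SM$ is at distance at most $r$ from the segment $\{G^tv:0\le t\le T\}$.

\begin{lem}\label{LEM:DENSE}
For $0<r\le\frac12$ and $T>0$,
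\[
m\big(SM\setminus\gcal(r,T)\big)\le C\,\frac{\log(1/r)}{r^{2(2n-1)}\,T}.
\]
\end{lem}

\begin{proof}
Let $d=2n-1=\dim SM$, and cover $SM$ by $O(r^{-d})$ balls of radius $r/2$. A
segment that meets all of them is $r$-dense. Given one of the balls, choose
$0\le\chi\le1$ supported in it, with $\|\chi\|_{C^1}\le C/r$ and
$p:=\int\chi\,dm\ge cr^d$.

By the Cauchy--Schwarz inequality and Theorem~\ref{THM:LIV}, the covariance of
$\chi$ and $\chi\circ G^t$ is at most $\min(p,Cr^{-2}e^{-\kappa|t|})$ in absolute
value. Use the first bound for $|t|\le\kappa^{-1}(d+2)\log(1/r)$ and the second
for larger $|t|$. This shows that $X=T^{-1}\int_0^T\chi\circ G^t\,dt$ has
variance at most $Cp\log(1/r)/T$. Its mean is $p$, and $X(v)=0$ if the segment
of $v$ misses the ball. By Chebyshev's inequality, the set of such $v$ has
measure at most $C\log(1/r)/(pT)$. Now sum over the balls.
\end{proof}

\section{Propagation along a complexified geodesic: Proof of
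Theorem~\ref{THM:POT}}

\subsection{Superharmonic functions on a strip}

\begin{lem}\label{LEM:STRIP}
Let $h\ge0$ be superharmonic on $\Omega=\{0<\Im z<a\}$. For every $L>0$,
\[
\int_0^L\!\!\int_0^a h(t+is)\,ds\,dt\le\frac{4a^2}\pi\,e^{2\pi L/a}\,h(ia/2).
\]
\end{lem}

\begin{proof}
The function $\Phi(z)=\tanh\big(\frac\pi{2a}(z-\frac{ia}2)\big)$ maps $\Omega$
conformally onto the unit disc, and $\Phi(ia/2)=0$. The mean value inequality
for $h\circ\Phi^{-1}$ reads
\[
\int_\Omega h\,|\Phi'|^2\,ds\,dt\le\pi h(ia/2).
\]
Since $|\cosh(x+iy)|\le e^{|x|}$, we have
$|\Phi'(t+is)|\ge\frac\pi{2a}e^{-\pi|t|/a}$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:POT}}
\emph{The subsequence.} For each large $\Lambda=2^k$, put
\[
r=(\log\Lambda)^{-\beta},\qquad T=\frac a{4\pi}\log\Lambda .
\]
Since $2(2n-1)\beta<1$, Lemma~\ref{LEM:DENSE} shows that
$m(SM\setminus\gcal(r,T))\to0$ as $\Lambda\to\infty$. An index $j$ with
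$\Lambda/2<\lambda_j\le\Lambda$ is placed in $S$ if \eqref{EQN:START} holds for
some $v\in\gcal(r,T)$. By Proposition~\ref{PROP:COUNT}, only $o(\Lambda^n)$
indices of this window are left out. By Weyl's law, $S$ has density one.

Fix such a $j$ and such a $v$, and note that $r\le r_j\le2r$. Define
\[
w:=\sqrt\rho-u_j+n\,\frac{\log\lambda_j}{\lambda_j}.
\]
Apply Lemma~\ref{LEM:UPPER} to $\phi_j^\C\in\hcal_{\lambda_j}$, and use
\eqref{EQN:START}. For large $\Lambda$ we obtain
\begin{equation}\label{EQN:W}
w\ge0\quad\text{on }\overline M_a,\qquad
w(\gamma_v(ia/2))\le2n\,\frac{\log\lambda_j}{\lambda_j}.
\end{equation}

\emph{Along the geodesic.} On $\Omega$, the function
$\sqrt\rho\circ\gamma_v=\Im z$ is harmonic and $u_j\circ\gamma_v$ is
subharmonic. So $w\circ\gamma_v$ is nonnegative and superharmonic. As
$e^{2\pi T/a}=\Lambda^{1/2}$, Lemma~\ref{LEM:STRIP} and \eqref{EQN:W} give, for
large $\Lambda$,
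\begin{equation}\label{EQN:STRIP}
\int_0^{T+1}\!\!\int_0^a w(\gamma_v(t+is))\,ds\,dt
\le C\Lambda^{-1/2}\log\Lambda\le r^4 .
\end{equation}

Now let $\zeta\in\overline M_{\tau_0}$ be arbitrary, and write $\zeta=E(s_0v_0)$
with $v_0\in SM$ and $0\le s_0\le\tau_0$. Since $v\in\gcal(r,T)$, there is
$t_0\in[0,T]$ such that $G^{t_0}v$ is within $r$ of $v_0$. The square
$[t_0,t_0+r]\times[s_0,s_0+r]$ has area $r^2$ and lies in the domain of
integration in \eqref{EQN:STRIP}. It therefore contains a point where
$w\circ\gamma_v\le r^2$. By \eqref{EQN:LEAF}, $\gamma_v$ maps the whole square
into $B(\zeta,Cr)$. We have thus found a point $q$ with
\begin{equation}\label{EQN:Q}
q\in B(\zeta,Cr),\qquad w(q)\le r^2 .
\end{equation}

\emph{Across the geodesic.} In a chart, take a Euclidean ball $D$ centered at
$q$, of radius $O(r)$, that contains $B(\zeta,r_j)$. For large $\Lambda$ it lies
in $M_a$. Write $\avg_D$ for the Lebesgue average over $D$. Since $u_j$ is
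plurisubharmonic, $\avg_Du_j\ge u_j(q)$, and hence
\[
\avg_Dw\le w(q)+\big(\avg_D\sqrt\rho-\sqrt\rho(q)\big).
\]
The term in parentheses is $O(r)$ because $\sqrt\rho$ is Lipschitz. If
$\sqrt\rho(\zeta)$ exceeds a large multiple of $r$, this term is
$O(r^2/\sqrt\rho(\zeta))$: the Hessian of $\sqrt\rho$ on $D$ is then
$O(1/\sqrt\rho(\zeta))$, and the linear term of the Taylor expansion at $q$
averages to zero. Together with \eqref{EQN:Q}, this gives in both cases
\[
\avg_Dw\le\frac{Cr^2}{r+\sqrt\rho(\zeta)}.
\]
Because $w\ge0$, we have $|u_j-\sqrt\rho|\le w+r^2$ on $D$ for large $\Lambda$.
Therefore, by \eqref{EQN:NUBALL},
\[
\int_{B(\zeta,r_j)}|u_j-\sqrt\rho|\,\omega^n\le Cr^2\,V(\zeta,r)
\le Cr_j^2\,\nu(B(\zeta,r_j)).
\]
No constant or threshold depends on $\zeta$, so the proof is complete. \qed

\section{From potentials to zeros: Proof of Theorem~\ref{THM:ZEROS}}

\subsection{Proof of Theorem~\ref{THM:ZEROS} using Theorem~\ref{THM:POT}}
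Choose $\beta$ with $\alpha<\beta<\frac1{2(2n-1)}$. Let $S$ be given by
Theorem~\ref{THM:POT}, applied with a radius $\tau_1\in(\tau_0,R)$ in place of
$\tau_0$. For large $j\in S$ write $r=r_j$, $\epsilon=\epsilon_j$, $A=A_j$, and
$\ell=\sqrt{r\epsilon}$. Then $\ell\to0$ and $r/\ell=\ell/\epsilon\to0$.

Take a partition of unity $\{\chi_k\}$ on $\overline M_{\tau_0}$ at scale
$\ell$. That is, $\chi_k\ge0$ is supported in $B(\zeta_k,\ell)$ with
$\zeta_k\in\overline M_{\tau_0}$, we have $\|\chi_k\|_{C^2}\le C\ell^{-2}$, and
the balls $B_k=B(\zeta_k,2\ell)$ have bounded overlap. Cover $B(\zeta_k,\ell)$
by balls of radius $r$ that lie in $B_k$ and have bounded overlap. The
Poincar\'e--Lelong formula and Theorem~\ref{THM:POT} give
\begin{equation}\label{EQN:BUMP}
\left|\int\chi_k\,d(\nu_j-\nu)\right|
=\left|\int(u_j-\sqrt\rho)\,\frac i\pi\ddbar\chi_k\wedge\omega^{n-1}\right|
\le C\frac{r^2}{\ell^2}\,\nu(B_k).
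\end{equation}
In particular, $\int\chi_k\,d\nu_j\le C\nu(B_k)$.

We must estimate the sum over $k$ of $I_k=\int_Af\chi_k\,d(\nu_j-\nu)$. Let
$\eta_f$ be the modulus of continuity of $f$, and let $Y$ be the
$3\ell$-neighborhood of $\partial A$. If $B(\zeta_k,\ell)\subset A$, then
$B_k\subset A\cup Y$. Replacing $f$ by $f(\zeta_k)$ and using \eqref{EQN:BUMP},
we get
\[
|I_k|\le C\big(\eta_f(\ell)+\|f\|_\infty r^2/\ell^2\big)\nu(B_k).
\]
For any other $k$ with $I_k\ne0$, the ball $B(\zeta_k,\ell)$ meets $\partial A$.
Then $B_k\subset Y$, and $|I_k|\le C\|f\|_\infty\nu(B_k)$. Summing over $k$,
\begin{equation}\label{EQN:DISC}
\left|\int_Af\,d(\nu_j-\nu)\right|
\le C\Big(\eta_f(\ell)+\|f\|_\infty\frac{r^2}{\ell^2}\Big)\nu(A)
+C\|f\|_\infty\,\nu(Y).
\end{equation}

Suppose $\alpha>0$. The boundary $\partial A$ lies in the union of a small
geodesic sphere and the smooth hypersurface $\partial M_{\tau_0}$. Hence
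$Y\subset B(\zeta_0,2\epsilon)$ and $\Vol Y\le C\ell\epsilon^{2n-1}$. By
\eqref{EQN:NUBALL},
\[
\nu(A)\le CV(\zeta_0,\epsilon),\qquad
\nu(Y)\le C(\ell/\epsilon)^{1/3}\,V(\zeta_0,\epsilon).
\]
So \eqref{EQN:DISC} implies \eqref{EQN:MAIN}, uniformly in $\zeta_0$.

If $\alpha=0$, then $\epsilon=1$ and $V(\zeta_0,1)\ge c$. Metric spheres and
$\partial M_{\tau_0}$ have volume zero, so $\nu(Y)\to0$. This convergence is
uniform in $\zeta_0$ by compactness of $\overline M_{\tau_0}$, and
\eqref{EQN:MAIN} again follows from \eqref{EQN:DISC}. \qed

\subsection{Proof of Corollary~\ref{COR:FLAT}}
For large $j$ we have $A_j=B(\zeta_0,\epsilon_j)$. Part (i) follows from
\eqref{EQN:MAIN}, since $V(\zeta_0,\epsilon)\le\epsilon^{2n-1}$.

The computation that gave \eqref{EQN:DENSITY} also gives
$\nu_0=\frac{n-1}{2\pi n}|y|^{-1}\omega_0^n$. By homogeneity,
$\nu_0(B(\zeta_0,\epsilon))$ is comparable to $\epsilon^{2n-1}$.

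In the coordinates of (ii) we have $\rho=|y|^2(1+O(|z|))$ and
$\omega=\omega_0+O(|z|)$. Thus $\nu=(1+O(\epsilon))\nu_0$ on
$B(\zeta_0,\epsilon)$, and (ii) follows from (i).

If $\zeta_0\notin M$, then \eqref{EQN:MAIN} and \eqref{EQN:NUBALL} give
$\nu_j(B(\zeta_0,\epsilon_j))=O(\epsilon_j^{2n})$ along $S$. For $f=1$, the
first term of \eqref{EQN:FLAT} therefore tends to zero along $S$, while the
second stays bounded away from zero. Every set of density one meets $S$ in
infinitely many indices, which proves (iii). \qed

\begin{rem}
Theorem~\ref{THM:POT} also gives the correct form of the rescaled statement in
\cite[\S8.1]{CZ}. Let $0<\alpha<\beta$ and $\zeta_0\in M_{\tau_0}$, and let
$D_\epsilon(z)=\epsilon z$ in the coordinates of Section~\ref{SEC:REAL}.
Covering by balls of radius $r_j$ shows that, along $S$, the $L^1$ norm of
$D_{\epsilon_j}^*(u_j-\sqrt\rho)$ on the unit ball is
$O\big(r_j^2/(\epsilon_j+\sqrt\rho(\zeta_0))\big)$. Since $r_j=o(\epsilon_j)$,
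applying $\frac i\pi\ddbar$ gives
\begin{align*}
\frac1{\lambda_j\epsilon_j^2}D_{\epsilon_j}^*[\Z_j]
&\rightharpoonup\frac i\pi(\ddbar\sqrt\rho)(\zeta_0)
&&\text{if }\zeta_0\notin M,\\
\frac1{\lambda_j\epsilon_j}D_{\epsilon_j}^*[\Z_j]
&\rightharpoonup\frac i\pi\ddbar|y|
&&\text{if }\zeta_0\in M.
\end{align*}
The first limit is a form with constant coefficients. In the second, the
coordinates are those of Corollary~\ref{COR:FLAT}(ii).
\end{rem}

\end{document}
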